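\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\area}{\operatorname{area}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Cross-sections and the Gromov width of domains in $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

The non-squeezing theorem of M. Gromov \cite{gr} bounds the symplectic balls in a domain in terms of its projection to a complex line. Write points of $\C^n$, $n\ge2$, as $(z,w)$ with $z\in\C$ and $w\in\C^{n-1}$. Let $\omega$ be the standard symplectic form and put
$$B(a)=\{\pi|z|^2+\pi|w|^2<a\},\qquad Z(a)=\{\pi|z|^2<a\}.$$
The Gromov width $c_G(D)$ of a domain $D$ is the supremum of the $a$ for which $B(a)$ embeds symplectically in $D$. Gromov's theorem says that $c_G(Z(A))=A$.

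One would like to replace the projection by the cross-sections $D_w=\{z:(z,w)\in D\}$, and to bound $c_G(D)$ using $C(D)=\sup_w\area(D_w)$. Some hypothesis is needed. L. Polterovich observed that linear symplectic images of a ball can have arbitrarily small cross-sections, see \cite{mcd}. Answering a question of D. McDuff, F. Schlenk \cite{sch} obtained the same for an embedding of $B(A)$ into $Z(A)$, and F. Ziltener \cite{zil} refined this result.

In the other direction, Theorem 1 of R. Hind's paper \cite{hind} asserts that $c_G(D)\le C(D)$ for every $D\subset\C^2$ whose cross-sections are star-shaped about $0$. P. Haim-Kislev, Hind and Y. Ostrover pointed out in \cite{hho} that the argument in Section 3 of \cite{hind} is incorrect, since it conflicts with the existence of symplectic barriers. As far as we know the statement itself was left undecided. It is false: its hypothesis gives no bound beyond Gromov's.

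\begin{theorem}\label{star}
For all $A,\epsilon>0$ there is a domain $D\subset Z(A)\subset\C^2$ with cross-sections star-shaped about $0$ such that $C(D)\le\epsilon$ and $c_G(D)=A$.
\end{theorem}

Our main result is that cross-sections do control the Gromov width if they are measured differently. Let $z\wedge z'=\operatorname{Im}(\bar zz')$, and for any set $D\subset\C^n$ define
$$T(D)=\sup_w\ \sup_{z,z'\in D_w}\tfrac12|z\wedge z'|.$$
This is the supremal area of a triangle with one vertex at $0$ and the other two in a common cross-section.

\begin{theorem}\label{main}
Let $n\ge2$ and $0<T\le A$. Every domain $D\subset Z(A)\subset\C^n$ with $T(D)\le T$ satisfies
$$c_G(D)\le 3T\log\frac{3A}{2T}.$$
If $A/T$ exceeds a universal constant, there is such a domain, with cross-sections convex and symmetric about $0$, for which
$$c_G(D)>3T\log\frac{5A}{4T}.$$
\end{theorem}

The upper bound assumes nothing about the shape of the cross-sections. The two bounds differ by $3T\log\frac65<0.55\,T$, so both the logarithm and the factor $3$ are optimal. The examples come from the domain
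\begin{equation}\label{ell}
\mathcal E=\Big\{\pi\,\big|\sqrt{1+\pi|w|^2}\;z-\sqrt\pi\,\bar w\bar z\big|^2<1\Big\}\subset\C^2 .
\end{equation}
All its cross-sections are ellipses of area $1$ centered at $0$, and yet we will see that its Gromov width is infinite.

For convex cross-sections we obtain a corrected form of Hind's estimate.

\begin{theorem}\label{convex}
Let $0<C\le A$, and consider domains $D\subset Z(A)\subset\C^n$ with $C(D)\le C$ whose nonempty cross-sections are convex and contain $0$.

(i) They all satisfy $c_G(D)\le3C\log\frac{3A}{2C}$. For $n\ge3$ and $A/C$ large, one of them has $c_G(D)>3C\log\frac{5A}{4C}$. For $n=2$, one of them has $c_G(D)\ge2C\log\frac AC-O(C)$.

(ii) Those with cross-sections symmetric about $0$ satisfy $c_G(D)\le\frac34C\log\frac{6A}{C}$. For every $n\ge2$, one of these has $c_G(D)\ge\frac34C\log\frac AC-O(C)$.
\end{theorem}

The implied constants are universal. The order of growth is thus determined in all cases. So is the leading coefficient, except in (i) with $n=2$, where we only show that it lies between $2$ and $3$.

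Section 2 gives the upper bound through an explicit embedding into a cylinder, and Section 3 gives a criterion for embedding balls. The three theorems are proved in Sections 4, 5 and 6. Section 4 can be read on its own.

\section{Cylinder embedding}

The upper bounds all come from the next statement.

\begin{theorem}\label{cyl}
Let $X\subset Z(A)$ be compact, with $T(X)<T\le\sqrt3A/\pi$. Put
$$b_0=T\Big(1+\log\frac{\sqrt3A}{\pi T}\Big).$$
Then for every $b>b_0$ a neighborhood of $X$ embeds symplectically in $Z(3b)$.
\end{theorem}

\begin{corollary}\label{cor}
If $D\subset Z(A)$ is a domain with $T(D)\le T\le A$, then every compact subset of $D$ has a neighborhood which embeds symplectically in $Z(3T\log\frac{3A}{2T})$.
\end{corollary}

For $T\le A/2\pi$ this follows from Theorem \ref{cyl}, applied with a slightly larger $T$, because $e\sqrt3/\pi=1.498\ldots<\frac32$. For $A/2\pi\le T\le A$ the inclusion map will do, since the concave function $3T\log\frac{3A}{2T}$ exceeds $A$ at both ends of that interval.

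\medskip
{\bf Proof of Theorem \ref{cyl}}

We cut the $z$ plane into three sectors of angle $2\pi/3$ and treat each separately. After a rotation the sector is $\Sigma=\{q+ip:|p|\le\sqrt3q\}$. On $\Sigma\setminus\{0\}$ we use the coordinates
$$s=q^2/2\in(0,\infty),\qquad t=p/q\in[-\sqrt3,\sqrt3],$$
which satisfy $ds\wedge dt=dq\wedge dp$. The first step is to show that inside $\Sigma$ each cross-section stays close to a single line.

\begin{lemma}\label{slope}
There is a smooth compactly supported function $\theta:\C^{n-1}\to\R$ such that $|q(p-\theta(w)q)|<T$ whenever $q+ip\in X_w\cap\Sigma$.
\end{lemma}

{\bf Proof} Let $T_0=T(X)$ and fix $w_0$. Any two nonzero points $z,z'$ of $X_{w_0}\cap\Sigma$ satisfy
$$|t-t'|=\frac{|z\wedge z'|}{qq'}\le\frac{2T_0}{qq'}\le\frac{T_0}{q^2}+\frac{T_0}{q'^2}.$$
So the compact intervals $[t-T_0/q^2,\,t+T_0/q^2]$ attached to these points meet pairwise, and hence have a common point $\lambda$. This means that $|q(p-\lambda q)|\le T_0$ on $X_{w_0}\cap\Sigma$. Since $X$ is compact, $|q(p-\lambda q)|<T$ on $X_w\cap\Sigma$ for all $w$ near $w_0$.

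Cover the projection of $X$ to $\C^{n-1}$ by finitely many such neighborhoods, with constants $\lambda_i$. Take smooth functions $\chi_i\ge0$ compactly supported in them whose sum is $1$ on the projection. The required inequality is a convex condition on $\theta(w)$, so $\theta=\sum\chi_i\lambda_i$ satisfies it. \qed

Put $N=A/2\pi$ and
$$h(t,\lambda)=\min\Big(N,\frac{T}{2|t-\lambda|}\Big).$$
By Lemma \ref{slope}, the points of $X$ with $z\in\Sigma\setminus\{0\}$ satisfy $s<h(t,\theta(w))$. The function $h$ is continuous and nonincreasing in $|t-\lambda|$, and $T/2N\le\sqrt3$. Therefore
\begin{equation}\label{int}
\int_{-\sqrt3}^{\sqrt3}h(t,\lambda)\,dt\le\int_{-\sqrt3}^{\sqrt3}h(t,0)\,dt=T+T\log\frac{2\sqrt3N}{T}=b_0 .
\end{equation}

In the manner of Lalonde and McDuff \cite{lm}, we can view $\{s<h(t,\theta(w))\}$ as the region under the graph of a Hamiltonian with time variable $t$. The functions $h(t,\theta(\cdot))$ Poisson commute, and this allows us to remove the dependence on $w$.

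\begin{lemma}\label{flat}
There are a smooth positive function $g$ on $[-\sqrt3,\sqrt3]$, with integral $b$ and equal to $N+1$ near the endpoints, and a symplectomorphism of $\C^n$ compactly supported in $\operatorname{int}\Sigma\times\C^{n-1}$, which maps $X\cap(\Sigma\times\C^{n-1})$ into $\{z=0\}\cup\{s<g(t)\}$.
\end{lemma}

{\bf Proof} Let $\Lambda$ be a compact interval containing the range of $\theta$, and hence $0$, in its interior. By (\ref{int}) there is a smooth function $H>h$ on $[-\sqrt3,\sqrt3]\times\Lambda$ which equals $N+1$ for $t$ near $\pm\sqrt3$ and has $\int H(t,\lambda)\,dt<b$ for all $\lambda$. Adding a $\lambda$-dependent positive multiple of a bump function of $t$, we arrange that $\int H(t,\lambda)\,dt=b$ for all $\lambda$. Set $g(t)=H(t,0)$.

Choose a smooth function $\beta$, compactly supported in $(0,\infty)$ and equal to $1$ on an open interval containing all values of $H$. Define
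$$K(s,t,w)=\beta(s)\int_{-\sqrt3}^t\big(H(u,\theta(w))-g(u)\big)\,du .$$
This vanishes for $t$ near $\pm\sqrt3$ and wherever $\theta(w)=0$. So $K$ has compact support in $\operatorname{int}\Sigma\times\C^{n-1}$.

The Hamiltonian flow of $K$ preserves $\theta(w)$, because the $w$ component of its vector field is a multiple of the Hamiltonian vector field of $\theta$. We use the sign convention $\dot s=-\partial_tK$, $\dot t=\partial_sK$. Where $\beta\equiv1$ we then have
$$\dot t=0,\qquad \dot s=g(t)-H(t,\theta(w)).$$
Hence the time-one map takes the hypersurface $\{s=H(t,\theta(w))\}$ onto $\{s=g(t)\}$. As it fixes a neighborhood of $\{z=0\}$, it takes the region below the first hypersurface onto the region below the second. \qed

The three maps obtained from the three sectors have disjoint supports. Their composition sends $X$ into $U\times\C^{n-1}$, where $U\subset\C$ is an open star-shaped set of area $3b$. A simply connected plane domain of finite area is symplectomorphic to the round disk of the same area, see \cite{gs}. So $U\times\C^{n-1}$ is symplectomorphic to $Z(3b)$. \qed

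\section{Ball embedding}

From now on we write $\rho=\pi|z|^2$. Fix $k\in\{1,2\}$ and let the circle act on $\C^2$ by $(z,w)\mapsto(e^{i\tau}z,e^{-ik\tau}w)$. We will embed balls in invariant domains by comparing areas in each symplectic quotient. Put
$$\mu=\pi|z|^2-k\pi|w|^2,\qquad \zeta=z^kw,\qquad\psi=\arg\zeta .$$
The function $\mu$ generates the action. The map $(\mu,\zeta):\C^2\to\R\times\C$ is proper and onto, and its fibers are the orbits. It sends $\{z=0\}$ onto the half-line $\ell=(-\infty,0]\times\{0\}$, and it is a submersion over the complement of $\ell$.

On the level $\{\mu=E\}$ we have
$$k\pi^{k+1}|\zeta|^2=\rho^k(\rho-E),\qquad\rho\ge E_+:=\max(E,0).$$
Thus $\rho$ is a continuous function of $(E,\zeta)$, smooth off $\ell$, which increases from $E_+$ to $\infty$ with $|\zeta|$. Away from $\{z=0\}$, the restriction of $\omega$ to this level is the pullback of $\sigma_E/k$, where
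$$\sigma_E=\frac1{2\pi}\,d\rho\wedge d\psi .$$
This is a smooth area form on the $\zeta$ plane, except at $\zeta=0$ when $E\le0$.

The \emph{slice} at level $E$ of an invariant domain $D$ is $\Omega_E=\zeta(D\cap\{\mu=E\})$, and we denote its $\sigma_E$-area by $a(E)$. For $-kc<E<c$ the slice of the ball $B(c)$ is the round disk $\{\rho<\frac{kc+E}{k+1}\}$, which has area
$$\alpha(E)=\frac{kc+E}{k+1}-E_+ .$$

\begin{theorem}\label{ball}
Let $D\subset\C^2$ be an invariant domain containing $\{z=0\}$, and let $c>0$. Suppose that for every $E\in(-kc,c)$ the slice $\Omega_E$ is connected and simply connected, with $a(E)>\alpha(E)$. Then $c_G(D)\ge c$.
\end{theorem}

{\bf Proof} Fix $0<c'<c$ and let $I=[-kc',c']$. Choose $\delta>0$ with $0\in\Omega_E$ for all $E\le\delta$. Let $\Delta$ be the closed unit disk. We call an orientation preserving embedding $e:\Delta\to\Omega_E$ \emph{admissible for $E$} if its image has $\sigma_E$-area greater than $\alpha(E)$ and if, in case $E\le\delta$, it has $e(0)=0$. Such embeddings exist by hypothesis.

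We will use twice that an orientation preserving diffeomorphism $f$ of $\C$ is joined to the linear map $df(0)$ by the isotopy
\begin{equation}\label{alex}
u\mapsto\tau f(0)+\frac{f(\tau u)-f(0)}{\tau},\qquad 0\le\tau\le1 .
\end{equation}
This depends smoothly on $f$, and fixes $0$ if $f$ does.

\smallskip
\emph{Step 1. There is a smooth family $e_E$, $E\in I$, with $e_E$ admissible for $E$.}

Two embeddings admissible for the same $E$ extend to diffeomorphisms $g_0,g_1:\C\to\Omega_E$. By (\ref{alex}) and the connectedness of $GL^+(2,\R)$, these are joined by a smooth path of diffeomorphisms $g_\tau:\C\to\Omega_E$, fixing $0$ if $E\le\delta$. For large $R$ all the maps $u\mapsto g_\tau(Ru)$ are admissible, and for $\tau=0,1$ this holds for every $R\ge1$. So the two embeddings are joined by a path of admissible ones.

A compact family of embeddings admissible for $E$ remains admissible for nearby levels. We can therefore divide $I$ into finitely many closed intervals, on each of which a single embedding is admissible. In a short interval around each division point we pass from one embedding to the next along a path as above.

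\smallskip
\emph{Step 2. A family of curves enclosing constant area.}

By isotopy extension, the $e_E$ extend to a smooth family of diffeomorphisms $f_E$ of $\C$. Apply (\ref{alex}), and then contract the path $E\mapsto df_E(0)$ to the identity in $GL^+(2,\R)$. This gives a smooth family of diffeomorphisms $f_{E,\tau}$, for $(E,\tau)\in I\times[0,1]$, with $f_{E,0}=\mathrm{id}$, $f_{E,1}=f_E$, and $f_{E,\tau}(0)=0$ for $E\le\delta$.

Consider the $\sigma_E$-area of $f_{E,\tau}(r\Delta)$ minus $\alpha(E)$. This is a smooth function of $(E,\tau,r)$ for $r>0$. Indeed, smoothness is clear for $E>0$, while for $E<\delta$ Stokes' theorem expresses the function as
$$\frac1{2\pi}\int_{f_{E,\tau}(r\partial\Delta)}\rho\,d\psi-\frac{kc+E}{k+1}.$$
It increases in $r$ from $-\alpha(E)$ to $\infty$ with positive derivative. So it vanishes at a unique $r=r(E,\tau)$, which depends smoothly on $(E,\tau)$.

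Let $\gamma_{E,\tau}(u)=f_{E,\tau}(r(E,\tau)u)$ for $|u|=1$. The curve $\gamma_{E,0}$ bounds the slice of $B(c)$. The curve $\gamma_{E,1}$ bounds a disk in $\Omega_E$, since $r(E,1)<1$. For $E\le\delta$ all the curves avoid $0$.

\smallskip
\emph{Step 3. Lifting to $\C^2$.}

The area enclosed by $\gamma_{E,\tau}$ is independent of $\tau$, so the $1$-form $\frac1k\sigma_E(\partial_\tau\gamma_{E,\tau},d\gamma_{E,\tau})$ on the circle is exact. Choose primitives depending smoothly on $(E,\tau)$, and regard them as a function on the compact hypersurface in $[0,1]\times I\times\C$ swept out by the curves. This hypersurface misses $[0,1]\times\ell$. So the function has a smooth compactly supported extension $F(\tau,E,\zeta)$ to $[0,1]\times\R\times\C$ which vanishes near $[0,1]\times\ell$.

Then $F(\tau,\mu,z^kw)$ is a smooth, invariant, compactly supported Hamiltonian on $\C^2$. Its flow preserves $\mu$, and on the level $E$ it covers the flow of $F(\tau,E,\cdot)$ with respect to $\sigma_E/k$. With the appropriate sign of $F$, the latter flow has the same normal velocity along $\gamma_{E,\tau}$ as the family of curves. Hence it takes the disk bounded by $\gamma_{E,0}$ to the disk bounded by $\gamma_{E,1}$. Since $\mu(B(c'))\subset I$, the time-one map sends $B(c')$ into $D$. \qed

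\section{Proof of Theorem \ref{star}}

We use a linear shear in action-angle coordinates, as Ziltener does in \cite{zil}, but we apply it over a thin wavy strip in the $w$ plane. Write $z=\sqrt{\rho/\pi}\,e^{2\pi it}$ and $w=x+iy$, so that $\omega=d\rho\wedge dt+dx\wedge dy$. For $0<\eta<\delta<\frac14\min(1,A)$ define
$$U_\delta=\{0<\rho<A,\ \ |y-\delta\sin2\pi(x-t)|<\eta\}.$$
Each cross-section of $U_\delta$ is a union of sectors with vertex $0$. It consists of the directions $t$ for which $\sin2\pi(x-t)$ lies in a given interval of length $2\eta/\delta$. The measure of this set of directions tends to $0$ with $\eta$, uniformly in $(x,y)$. We fix $\eta=\eta(\delta)$ so small that $C(U_\delta)\le\epsilon/2$.

The map
$$(\rho,t,x,y)\mapsto(\rho+y,\ t,\ x+t,\ y)$$
is symplectic, because it changes $\omega$ by $dy\wedge dt+dt\wedge dy=0$. It embeds the product
$$\{2\delta<\rho<A-2\delta,\ 0<t<1\}\times\{|y-\delta\sin2\pi x|<\eta\}$$
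into $U_\delta$, since $|y|<2\delta$ on the second factor. The first factor is a rectangle of area $A-4\delta$. The second is a simply connected strip of infinite area. Hence $c_G(U_\delta)\ge A-4\delta$.

Now take a sequence $\delta_j\to0$ and translate $U_{\delta_j}$ by $j$ in the $y$ direction. The translates lie over disjoint strips in the $w$ plane. Let $D$ be their union with $Z(\min(A,\epsilon/2))$. Then $D$ is a domain in $Z(A)$ whose cross-sections are star-shaped about $0$ and have area at most $\epsilon$. We have $c_G(D)\ge A-4\delta_j$ for all $j$, so $c_G(D)=A$. \qed

\section{Proof of Theorem \ref{main}}

The upper bound follows from Corollary \ref{cor} and the non-squeezing theorem. For the lower bound it suffices to treat $n=2$, since we can multiply by $\C^{n-2}$. By rescaling we may assume that $T=1/2\pi$.

Let $D=\mathcal E\cap Z(A)$. The real linear map of $z$ appearing in (\ref{ell}) has determinant $1$, so each $\mathcal E_w$ is an area preserving linear image of the disk of area $1$. Therefore $T(D)\le1/2\pi$, and the cross-sections of $D$ are convex and symmetric about $0$. We will show that for large $A$
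\begin{equation}\label{low}
c_G(D)\ge c:=3T\log\frac{1.26\,A}{T}.
\end{equation}

We apply Theorem \ref{ball} with $k=2$. Put $v=1+2\pi|w|^2$. Expanding the square in (\ref{ell}) gives
\begin{equation}\label{ineq}
D=\{\rho<A,\ \ \rho\sqrt{v^2-1}\,\cos\psi>\rho v-1\}.
\end{equation}
So $D$ is invariant and contains $\{z=0\}$. Fix $E\in(-2c,c)$ and set
$$\eta=E-1,\qquad v_0=\sqrt{1+\eta^2},\qquad\rho_0=v_0+\eta .$$
Note that $|\eta|=O(\log A)$, so $\rho_0<A$ for large $A$. On the level $E$ we have $v=\rho-\eta$, and therefore
\begin{equation}\label{disc}
\rho^2(v^2-1)-(\rho v-1)^2=v^2-v_0^2 .
\end{equation}

We can now describe the slice one circle $\{\rho=\mathrm{const}\}$ at a time. For $E_+\le\rho<\rho_0$ the quantity (\ref{disc}) is negative. So $\rho v-1$ does not vanish there, and its value at $\rho=E_+$ shows that it has the sign of $\eta$. By (\ref{ineq}) these circles lie inside $\Omega_E$ if $\eta<0$ and outside it if $\eta>0$. For $\eta=0$ there are no such circles.

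For $\rho_0<\rho<A$ the circle meets $\Omega_E$ in an arc $|\psi|<\phi(\rho)$, where $0<\phi<\pi$ and
$$\rho\sqrt{v^2-1}\;e^{i\phi}=\rho v-1+iP,\qquad P=\sqrt{v^2-v_0^2}.$$
As $\rho\downarrow\rho_0$ the angle $\phi$ tends to $\pi$, $\pi/2$ or $0$, according as $\eta$ is negative, zero or positive. In each case $\Omega_E$ is connected and simply connected.

The part of $\Omega_E$ with $\rho>\rho_0$ has area $\frac1\pi\int_{\rho_0}^A\phi\,d\rho$. The remaining part has area $\rho_0-E_+$ if $\eta<0$, and $0$ otherwise. Integrating by parts, we get in all three cases
\begin{equation}\label{parts}
\pi(a(E)+E_+)=A\phi(A)-\int_{\rho_0}^A\rho\,\phi'(\rho)\,d\rho+\frac\pi2(1+\sgn\eta)E .
\end{equation}
Differentiating $\phi=\arg(\rho v-1+iP)$ gives
$$-\rho\,\phi'(\rho)=\frac1P-\frac{\eta(v+\eta)}{(v^2-1)P}.$$
For $\eta\ne0$ we have, using $v^2-1=P^2+\eta^2$ in the first integral and substituting $\xi=P/v$ in the second,
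\begin{align*}
\int_{v_0}^\infty\frac{\eta v\,dv}{(v^2-1)P}&=\int_0^\infty\frac{\eta\,dP}{P^2+\eta^2}=\frac\pi2\sgn\eta,\\
\int_{v_0}^\infty\frac{\eta^2\,dv}{(v^2-1)P}&=\int_0^1\frac{\eta^2\,d\xi}{\xi^2+\eta^2}=\frac\pi2|\eta|-\eta\arctan\eta .
\end{align*}
The resulting values are also correct for $\eta=0$, and their sum is $\frac\pi2E\sgn\eta-\eta\arctan\eta$.

Now let $A\to\infty$. The following estimates are uniform in $|\eta|=O(\log A)$. The parts of the two integrals beyond $v=A-\eta$ are $o(1)$. Also $A\phi(A)=1+o(1)$, and
$$\int_{v_0}^{A-\eta}\frac{dv}P=\operatorname{arccosh}\frac{A-\eta}{v_0}=\log\frac{2A}{v_0}+o(1).$$
So (\ref{parts}) becomes
$$\pi(a(E)+E_+)=1+\log\frac{2A}{v_0}+\frac\pi2E+\eta\arctan\eta+o(1).$$
Since $\alpha(E)+E_+=(2c+E)/3$, this gives
$$\pi(a(E)-\alpha(E))=1+\frac\pi6+\log2A+m(\eta)-\frac{2\pi c}3+o(1),$$
where
$$m(\eta)=\frac\pi6\eta+\eta\arctan\eta-\frac12\log(1+\eta^2).$$
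As $m'(\eta)=\frac\pi6+\arctan\eta$, the minimum of $m$ is $m(-1/\sqrt3)=\log(\sqrt3/2)$. Finally $2\pi c/3=\log(1.26\cdot2\pi A)$, so
$$\pi(a(E)-\alpha(E))\ge\log\frac{\sqrt3\,e^{1+\pi/6}}{2\pi}-\log1.26+o(1).$$
Since $\sqrt3\,e^{1+\pi/6}/2\pi=1.2649\ldots$, the right side is positive for large $A$. Theorem \ref{ball} now gives (\ref{low}). In particular $c_G(\mathcal E)=\infty$. \qed

\section{Proof of Theorem \ref{convex}}

A convex set containing $0$, $z$ and $z'$ has area at least $\frac12|z\wedge z'|$. If it is symmetric about $0$ it contains the parallelogram with vertices $\pm z,\pm z'$, of area $2|z\wedge z'|$. Hence $T(D)\le C$ in (i) and $T(D)\le C/4$ in (ii), and the upper bounds follow from Theorem \ref{main}.

In the examples we will replace each cross-section of an open set by its convex hull. The result is again open, and it is connected if the original set contains $\{z=0\}$.

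\medskip
\emph{The example for (i) with $n\ge3$.} Let $D_0\subset Z(A)\subset\C^2$ be the domain of Section 5, scaled so that $T=C$. It satisfies (\ref{low}). We use a third coordinate $x+iy$ to cut its cross-sections into thin pieces.

Let $\gamma(x)=\epsilon e^{ix/\epsilon^2}$, so that $|\gamma|=\epsilon$ and $|\gamma'|=1/\epsilon$. The map
$$(z,w,x,y)\mapsto\big(z+\gamma(x),\ w,\ x,\ y-\gamma'(x)\wedge z\big)$$
is a symplectomorphism of $\C^3$. Indeed, with $G=\gamma'(x)\wedge z$, the first component changes $\omega$ by $dx\wedge dG$ and the last by $-dx\wedge dG$. Let $V$ be the image of $D_0\times\{|y|<1\}$. The strip has infinite area, so $c_G(V)\ge c_G(D_0)$.

Each nonempty cross-section of $V$ has the form $\gamma(x)+Q$, where $Q$ is the intersection of some $(D_0)_w$ with a strip of width $2\epsilon$. Let $z,z'\in\overline Q$ be extreme points in the two directions along this strip. Then $Q$ lies within $2\epsilon$ of the segment $[z,z']$, and the triangle with vertices $0,z,z'$ has area at most $C$.

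Let $D$ be obtained from $V\cup\{|z|<\epsilon\}$ by taking convex hulls of cross-sections. Each cross-section of $D$ lies within $3\epsilon$ of such a triangle, or of the point $0$. Thus, as $\epsilon\to0$ with $A$ and $C$ fixed, we have $C(D)\le C+O(\epsilon)$ and $D\subset Z(A+O(\epsilon))$. Since $1.26>\frac54$, a slight contraction of $D$ has the required properties. For $n>3$ we multiply by $\C^{n-3}$.

\medskip
\emph{The remaining examples.} We may assume that $n=2$ and that $A/C$ is large. Take $k=1$ for (i) and $k=2$ for (ii), and rescale so that $C=k^2$. In the notation of Section 3, with $\psi\in(-\pi,\pi]$, put
$$y=k\pi|w|^2,\qquad S(y)=y+\sqrt y+4.$$
For $0<\delta<1$ define the invariant domain
$$V=\{\rho<\delta\}\cup\Big\{0<y<\frac A3,\ \ 0<\rho<S(y),\ \ |\psi|<\frac{k\pi}{S(y)}\Big\}\subset Z(A).$$

A nonempty cross-section of the second set consists of $k$ sectors, each of angle $2\pi/S\le\pi/2$ and area $1$. For $k=1$ it is convex. For $k=2$ the sectors are opposite, and their convex hull has area $2+\frac S\pi\sin\frac{2\pi}S\le4$. So the convex hulls of the cross-sections of $V$ have area at most $k^2+o(1)$ as $\delta\to0$, and for $k=2$ they are symmetric about $0$. The excess area can again be removed by a slight contraction. It therefore suffices to prove that
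$$c_G(V)\ge c:=(k+1)\log A-M$$
for a universal constant $M$.

Let $-kc<E<c$. On the level $E$ we have $y=\rho-E$, and the condition $\rho<S(y)$ reads $\sqrt y>E-4$. So $\Omega_E$ is the union of the disk $\{\rho<\delta\}$ with the arcs $|\psi|<k\pi/S(y)$, where $y$ runs through an interval containing $(1+E^2,A/3)$. The disk is nonempty only if $E<\delta$, and in that case the family of arcs starts at $\zeta=0$. Hence $\Omega_E$ is connected and simply connected.

Since $1/y-1/S(y)$ is integrable on $[1,\infty)$, we have
$$a(E)\ge k\int_{1+E^2}^{A/3}\frac{dy}{S(y)}\ge k\log A-k\log(1+E^2)-O(1).$$
On the other hand $\alpha(E)\le(kc-|E|)/(k+1)$, so
$$a(E)-\alpha(E)\ge\frac{kM}{k+1}+\frac{|E|}{k+1}-k\log(1+E^2)-O(1).$$
For $M$ large enough this is positive for every $E$, and Theorem \ref{ball} completes the proof. \qed

\end{document}
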